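\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The stability region of Euclidean space]
{The size of the stability region of Euclidean space under Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E20, 35B35}
\keywords{Stability, Ricci flow, invariant region, neckpinch.}

\begin{abstract}
We determine how large a $C^0$ perturbation of the Euclidean metric $h$ on
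$\R^n$, $n\ge3$, may be without destroying stability under Ricci flow. If
$\tr_gh+\log\det g-n\le c<\log4-1$ holds initially, then the Ricci--DeTurck
flow exists for all times and preserves this inequality. It converges
uniformly to $h$ provided that the perturbation vanishes at infinity in the
mean. For $c>\log4-1$ the inequality is not preserved. We also construct
small compactly supported perturbations which become singular in finite
time. It follows that the optimal bi-Lipschitz constant in the stability
theorem is $1+\epsilon_n$ with $0.87\le\sqrt n\,\epsilon_n\le4+o(1)$. More
generally, we find the stability radius with respect to every symmetric norm
of the eigenvalues, up to a factor which depends on neither the norm nor the
dimension.
\end{abstract}

\maketitle

\section{Introduction}
Let $h=\delta$ be the Euclidean metric on $\R^n$, $n\ge2$. This paper is
concerned with the Ricci flow
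\begin{equation}\label{RF}\tag{RF}
\tfrac{\partial}{\partial t}g=-2\Ric(g),\qquad g(0)=g_0,
\end{equation}
and with the Ricci--DeTurck flow, or $h$-flow,
\begin{equation}\label{hflow}
\tfrac{\partial}{\partial t}g_{ij}=-2R_{ij}+\nabla_iV_j+\nabla_jV_i,
\qquad V^k=g^{ij}\Gamma^k_{ij},\qquad g(0)=g_0.
\end{equation}
Solutions to \eqref{hflow} are understood to be smooth for $t>0$ and
continuous on $\R^n\times[0,\infty)$. Schn\"urer, Schulze and Simon
\cite{SSS} proved that $h$ is stable: if $g_0$ is sufficiently close to $h$
in $C^0$, there is a solution which stays close to $h$, and by their main
theorem such a solution converges uniformly to $h$ if $g_0\to h$ at
infinity. The required closeness is an unspecified constant depending on
$n$. We ask how large it can be.

\begin{definition}
A metric $g$ is \emph{$\epsilon$-close} to $h$ if
$(1+\epsilon)^{-1}h\le g\le(1+\epsilon)h$. If $\lambda_1,\dots,\lambda_n$
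are the eigenvalues of $g$ with respect to $h$, we put
$$\Phi(g):=\sum_{i=1}^n\Big(\frac1{\lambda_i}+\log\lambda_i-1\Big)\ge0,
\qquad c_*:=\log4-1=0.386\ldots$$
\end{definition}

Each summand is at most $\epsilon^2/2$ if $g$ is $\epsilon$-close to $h$, so
that
\begin{equation}\label{close}
\Phi(g)\le n\epsilon^2/2.
\end{equation}
Our first result identifies the exact level up to which the flow preserves
the sublevel sets of $\Phi$.

\begin{theorem}\label{thm exist}
\textup{(i)} Let $c<c_*$ and let $g_0$ be a continuous metric on $\R^n$ with
$\Phi(g_0)\le c$. Then there is a solution $(g(t))_{t\in[0,\infty)}$ to
\eqref{hflow} such that
$$\Phi(g(t))\le c\quad\text{and}\quad
|\partial^kg(t)|\le C(n,c,k)\,t^{-k/2}\quad\text{for all }t>0,\ k\in\N.$$
If $g_0$ is smooth with bounded derivatives, then so is $g$ on
$\R^n\times[0,\infty)$.

\textup{(ii)} Let $n\ge3$ and $c>c_*$. Then there is a smooth metric $g_0$,
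equal to $h$ outside a compact set, such that $\Phi(g_0)\le c$, but its
smooth $h$-flow satisfies $\sup\Phi(g(t))>c$ for all small $t>0$.
\end{theorem}

The main theorem of \cite{SSS} extends to this whole range, and decay in the
mean suffices.

\begin{theorem}\label{thm conv}
Let $(g(t))_{t\in[0,\infty)}$ be any solution to \eqref{hflow} with
$\Phi(g(t))\le c<c_*$ for all $t$. Then, with $C=C(n,c)$,
\begin{equation}\label{gauss}
|g-h|^2(x,t)\le\frac C{t^{n/2}}\int_{\R^n}e^{-\frac{|x-y|^2}{Ct}}\,
|g_0-h|^2(y)\,dy.
\end{equation}
If
\begin{equation}\label{mean}
\lim_{r\to\infty}\ \sup_{x\in\R^n}\ r^{-n}\int_{B_r(x)}|g_0-h|=0,
\end{equation}
in particular if $g_0\to h$ at infinity, then
$$t^{k/2}\sup_{\R^n}|\partial^k(g(t)-h)|\to0\quad\text{as }t\to\infty
\quad\text{for all }k\ge0.$$
If $g_0\ge h$, then \eqref{mean} is also necessary for the uniform
convergence $g(t)\to h$.
\end{theorem}

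We turn to the converse. If $g_0$ is smooth and equal to $h$ outside a
compact set, then \eqref{RF} has a unique maximal complete solution with
bounded curvature on compact time intervals \cite{Shi,ChenZhu}. We call such
a metric $g_0$ \emph{singular} if the maximal time is finite. If
$\sup\Phi(g_0)<c_*$, then $g_0$ is not singular, because we can pull back
the solution of Theorem \ref{thm exist} by the flow of the bounded vector
field $-V$.

\begin{theorem}\label{thm sing}
Let $n\ge4$ and
$$1+\epsilon>\left(\frac{\sqrt n+1}{\sqrt{n-2}-1}\right)^2,$$
or let $n=3$ and let $\epsilon$ be sufficiently large. Then there is a
rotationally symmetric singular metric on $\R^n$ which is $\epsilon$-close
to $h$.
\end{theorem}

Together with \eqref{close}, this gives the order of the optimal closeness
constant. In particular, it cannot be chosen independently of the dimension.

\begin{corollary}\label{cor}
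For $n\ge3$, let $\epsilon_n$ be the infimum of all $\epsilon$ for which
some singular metric is $\epsilon$-close to $h$. Then
$$\frac{0.87}{\sqrt n}<\sqrt{\frac{2c_*}n}\le\epsilon_n\le
\frac4{\sqrt n}+O\Big(\frac1n\Big).$$
\end{corollary}

Closeness can be measured in many other ways, and one might hope that some
other norm yields a much larger stable neighborhood. This is not the case.
We call a norm on $\R^n$ \emph{symmetric} if it is invariant under
permutations and sign changes of the coordinates, and we write
$\log\lambda(g)=(\log\lambda_1,\dots,\log\lambda_n)$.

\begin{theorem}\label{thm norms}
There is an absolute constant $C_0$ with the following property. Let
$n\ge3$, let $\|\cdot\|$ be a symmetric norm on $\R^n$, and let $\kappa$ be
its minimum on the Euclidean unit sphere.

\textup{(i)} If $g_0$ is continuous and
$\|\log\lambda(g_0)\|\le\frac34\kappa$ on $\R^n$, then
$\sup\Phi(g_0)<c_*$. Thus Theorems \ref{thm exist}\,\textup{(i)} and
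\ref{thm conv} apply.

\textup{(ii)} There is a singular metric $g_0$ with
$\|\log\lambda(g_0)\|\le C_0\kappa$ on $\R^n$.
\end{theorem}

For the Schatten $p$-norm, $1\le p\le\infty$, the stability radius is
therefore comparable to $\min\{1,n^{1/p-1/2}\}$, uniformly in $n$ and $p$.

\textbf{Outline.}
The function $\Phi$ satisfies an evolution equation whose reaction term is
an explicit quadratic form in the Christoffel symbols. At critical points of
$\Phi$ this form has a sign as long as $\Phi<c_*$, and the number $\log4-1$
comes from a $3\times3$ determinant. Our metrics are not close enough to $h$
for the perturbative derivative estimates, so we obtain these estimates from
a Liouville theorem. Here we use that $h$ may be replaced by any constant
metric without changing \eqref{hflow}. An exponential of $\Phi$ is also a
subsolution of an equation in divergence form, which gives \eqref{gauss}.

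For the singular examples we assume that the flow exists up to time
$\frac12$ and consider the conjugate heat kernel measures at time $0$. By
the Poincar\'e inequality they are concentrated at scale $1$, in every
dimension. On the other hand, spheres $S^{n-1}$ which collapse in time
$\frac12$ have radius about $\sqrt n$. A fold of depth comparable to $1$ in
the radius function, that is, of relative size $n^{-1/2}$, is therefore seen
by these measures, and this leads to a contradiction.

\begin{remark}
We do not determine $\epsilon_n$ exactly, nor whether $\sqrt n\,\epsilon_n$
converges. The constant $c_*$ is sharp for the invariance of
$\{\Phi\le c\}$, but we do not claim that singularities occur just above it.
By \eqref{close} and Theorem \ref{thm sing}, they do occur at the level
$8+o(1)$ as $n\to\infty$.
\end{remark}

The flow from $C^0$ metrics was introduced by M.~Simon \cite{Simon02}.
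H.~Koch and T.~Lamm \cite{KL} extended the existence theorem of \cite{SSS}
to small $L^\infty$ perturbations and proved uniqueness and analytic
dependence on the data. For small perturbations in $L^p$, A.~Appleton
\cite{App} obtained the decay rate $t^{-n/(2p)}$, which for $p\ge2$ also
follows from \eqref{gauss}. The result closest to Theorem \ref{thm exist}
is \cite[Appendix B]{SSS2}. The inequality (B.1) there shows that the
Hilbert--Schmidt bound $|g-h|\le\epsilon$ is preserved if
$9\epsilon(1+\epsilon)^3\le2$, which requires $\epsilon<0.15$. As this
condition does not involve $n$, a lower bound for $\epsilon_n$ of order
$n^{-1/2}$ is implicit in that paper. What is new on the positive side is
the sharp range $\Phi<c_*$, which contains the ball $|g-h|\le\frac12$.

Large perturbations have been studied under other hypotheses. Y.~Li
\cite{Li} proved convergence of immortal asymptotically Euclidean flows with
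nonnegative scalar curvature. T.~Oliynyk and E.~Woolgar \cite{OW} treated
rotationally symmetric data without minimal spheres. Neckpinches were
constructed by M.~Simon \cite{Simon00} and by S.~Angenent and D.~Knopf
\cite{AK}, and on asymptotically flat $\R^n$ by F.~Di Giovanni \cite{DG}.
We are not aware of earlier singular examples whose $C^0$ distance from $h$
tends to zero as $n\to\infty$, or of an earlier matching upper bound for the
stability radius. Two of our tools are borrowed. Combining the weak Harnack
inequality with a moving center is a device from the theory of harmonic maps
and quadratic systems, see \cite{HJW,Caf}. The Poincar\'e inequality for
conjugate heat kernel measures is due to H.-J.~Hein and A.~Naber \cite{HN}.

After fixing notation in Section \ref{sec not}, we compute the evolution of
$\Phi$ in Section \ref{sec evol}. Section \ref{sec int} contains the
derivative estimates. Theorems \ref{thm exist} and \ref{thm conv} are proved
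in Sections \ref{sec exist} and \ref{sec conv}, and Theorems \ref{thm sing}
and \ref{thm norms} in Sections \ref{sec sing} and \ref{sec norms}.

\section{Notation}\label{sec not}
Partial derivatives $\partial$, balls $B_r(x)$ and norms $|\cdot|$ are
Euclidean. Gradients $\nabla f$ and their lengths refer to the metric under
consideration. Along a solution to \eqref{hflow} we use the scalar operators
$$\cL=\partial_t-g^{ab}\partial_a\partial_b,\qquad
\cL'=\partial_t-\partial_a(g^{ab}\partial_b\,\cdot\,).$$
Equation \eqref{hflow} involves $h$ only through its flat connection. It is
therefore invariant under affine changes of coordinates, and also under the
rescaling $g(x,t)\mapsto g(rx,r^2t)$.

Let $F(\mu):=\mu-1-\log\mu$. For inner products $g$ and $q$ on $\R^n$ we
define
$$\Phi_q(g):=\tr(g^{-1}q)-\log\det(g^{-1}q)-n=\sum_{i=1}^nF(\mu_i),$$
where the $\mu_i$ are the eigenvalues of $q$ with respect to $g$. Thus
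$\Phi=\Phi_h$. The function $\Phi_q(g)$ is convex in $g^{-1}$, convex in
$q$, and positive unless $g=q$. Since $F(\frac13)>c_*$ and $F(3)>c_*$,
\begin{equation}\label{ellip}
\Phi_q(g)\le c_*\quad\Longrightarrow\quad\tfrac13q<g<3q.
\end{equation}
On the set $\{\Phi\le c_*\}$, the functions $\Phi$ and $|g-h|^2$ are
comparable.

\section{Evolution Equations}\label{sec evol}
Let $g$ be a smooth solution to \eqref{hflow}. The coordinate functions
satisfy $\nabla^2x^i=-\Gamma^i$ and $\Delta_gx^i=-V^i$, and
$\cL=\partial_t-\Delta_g-V^a\partial_a$. We regard
$g^{ij}=\langle\nabla x^i,\nabla x^j\rangle$ as a function. By \eqref{hflow}
and Bochner's formula,
\begin{align*}
\partial_tg^{ij}&=2R^{ij}+V^a\partial_ag^{ij}
-g^{ia}\partial_aV^j-g^{ja}\partial_aV^i,\\
\Delta_gg^{ij}&=2R^{ij}+2\langle\nabla^2x^i,\nabla^2x^j\rangle
-g^{ia}\partial_aV^j-g^{ja}\partial_aV^i.
\end{align*}
This gives the well-known identity (compare \cite[Lemma 2.2]{Shi})
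\begin{equation}\label{inverse}
\cL g^{ij}=-2g^{ac}g^{bd}\Gamma^i_{ab}\Gamma^j_{cd}.
\end{equation}

Fix a constant metric $q$ and a point in space-time. Choose linear
coordinates such that $g_{ij}=\delta_{ij}$ and
$q=\diag(\mu_1,\dots,\mu_n)$ at this point. There,
$\partial_kg^{ij}=-\Gamma^i_{jk}-\Gamma^j_{ik}$, and the Hessian of
$-\log\det$ at the identity is the Euclidean inner product. Hence
\begin{align}
\partial_k\Phi_q&=2\sum_i(1-\mu_i)\Gamma^i_{ik},\label{dPhi}\\
\cL\Phi_q&=\sum_i(\mu_i-1)\cL g^{ii}-\sum_{i,j,k}(\partial_kg^{ij})^2
=-2Q,\label{LPhi}
\end{align}
where
$$Q:=\sum_{i,j,k}\Big(\mu_i\big(\Gamma^i_{jk}\big)^2
+\Gamma^i_{jk}\Gamma^j_{ik}\Big).$$

\begin{lemma}\label{alg}
Suppose that $\sum_iF(\mu_i)<c_*$. Let $\Gamma\ne0$ be symmetric in its
lower indices, with $\sum_i(1-\mu_i)\Gamma^i_{ik}=0$ for every $k$. Then
$Q>0$.
\end{lemma}

\begin{proof}
The form $Q$ is a sum of forms in disjoint sets of variables. There is one
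for each set of three distinct indices, and one for each index $k$. We show
that each of them is positive definite under the constraints.

\textit{Step 1: Three distinct indices.}
Let the indices be $1,2,3$. In the variables
$(\Gamma^1_{23},\Gamma^2_{13},\Gamma^3_{12})$ the form has the matrix
\begin{equation}\label{M}
M=\begin{pmatrix}2\mu_1&1&1\\1&2\mu_2&1\\1&1&2\mu_3\end{pmatrix},\qquad
\det M=8\mu_1\mu_2\mu_3-2(\mu_1+\mu_2+\mu_3)+2.
\end{equation}
Put $E:=4\mu_1\mu_2\mu_3$. If $\det M=0$, then $\mu_1+\mu_2+\mu_3=E+1$, and
so
\begin{equation}\label{detzero}
F(\mu_1)+F(\mu_2)+F(\mu_3)=c_*+F(E)\ge c_*.
\end{equation}
The set $\{F(\mu_1)+F(\mu_2)+F(\mu_3)<c_*\}$ is convex and contains
$(1,1,1)$, where $M$ is positive definite. By \eqref{detzero}, $M$ is
positive definite on all of it.

\textit{Step 2: The form belonging to $k$.}
Put $a_i:=\Gamma^i_{ik}$, $\gamma_i:=\Gamma^k_{ii}$, $z_i:=1-\mu_i$ and
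$\xi:=\frac32-\frac1{2\mu_k}$. Note that $\xi>0$ by \eqref{ellip}. The form
is
\begin{align*}
Q_k&=\sum_{i\ne k}\big((2\mu_i+1)a_i^2+2a_i\gamma_i+\mu_k\gamma_i^2\big)
+(1+\mu_k)a_k^2\\
&=\sum_{i\ne k}\mu_k\Big(\gamma_i+\frac{a_i}{\mu_k}\Big)^2
+2\sum_{i\ne k}(\xi-z_i)a_i^2+(1+\mu_k)a_k^2,
\end{align*}
and the constraint is $\sum_iz_ia_i=0$. If $z_i<\xi$ for all $i\ne k$, we
are done. Otherwise we may assume that $k\ne1$ and $z_1\ge\xi$. In
particular, $\xi<1$.

The triple $(\mu_k,1-\xi,1-\xi)$ satisfies $\det M=0$, and for it
$$E=\frac{4(1-\xi)^2}{3-2\xi}=1-2\xi+\frac1{3-2\xi}.$$
With $f(z):=F(1-z)$, the hypothesis and \eqref{detzero} give
$\sum_{i\ne k}f(z_i)<2f(\xi)-F(E)$. As $f(z_1)\ge f(\xi)$, there is
$y\in[0,\xi)$ with $f(y)=\sum_{i\ne1,k}f(z_i)$. We have $z_i\le y$ for
$i\ne1,k$. Moreover, the function
$$\frac{(\xi-z)f(z)}{z^2}=\int_0^1\frac{s(\xi-z)}{1-sz}\,ds$$
is positive and decreasing for $z<\xi$. Therefore
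\begin{equation}\label{merge}
\sum_{i\ne1,k}\frac{z_i^2}{\xi-z_i}\le\frac{y^2}{\xi-y}.
\end{equation}

Let $p:=z_1-\xi\ge0$ and $r:=\xi-y>0$. From $\log(1+u)\le u$ we get
\begin{align*}
-F(E)>f(z_1)+f(y)-2f(\xi)
&=r-p-\log\Big(1+\frac{r-p}{1-\xi}-\frac{pr}{(1-\xi)^2}\Big)\\
&\ge-\frac{\xi(r-p)}{1-\xi}+\frac{pr}{(1-\xi)^2}.
\end{align*}
Thus $\xi(r-p)>(1-\xi)F(E)+\frac{pr}{1-\xi}\ge2\sqrt{F(E)pr}$, and so
\begin{equation}\label{gain}
z_1^2r-y^2p=\xi(r-p)^2+z_1y(r-p)+4\xi pr
>\Big(4\xi+\frac{4F(E)}\xi\Big)pr.
\end{equation}
Next,
$$\varrho:=\frac{2z_k^2}{1+\mu_k}=\frac{4(1-\xi)^2}{(3-2\xi)(2-\xi)}
\le\frac{2-\xi}3,$$
because $3(1-\xi)\le3-2\xi$ and $4(1-\xi)\le(2-\xi)^2$. We claim that
\begin{equation}\label{onevar}
4\xi+\frac{4F(E)}\xi\ge\varrho.
\end{equation}
This is clear for $\xi\ge\frac16$. For $\xi<\frac16$ we have
$E\le\frac43$ and $E-1\ge\frac19(3-16\xi)>0$. Hence
$4F(E)\ge2(E-1)^2/E\ge\frac1{54}(3-16\xi)^2$, and
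$$54\xi\Big(4\xi+\frac{4F(E)}\xi-\varrho\Big)\ge490\xi^2-132\xi+9>0,$$
since $132^2<4\cdot490\cdot9$. This proves \eqref{onevar}.

Finally, let $S:=\sum_{i\ne1,k}(\xi-z_i)a_i^2+\frac12(1+\mu_k)a_k^2$. The
constraint, the Cauchy--Schwarz inequality and \eqref{merge} give
$z_1^2a_1^2\le(y^2/r+\varrho)S$. By \eqref{gain} and \eqref{onevar},
$p(y^2/r+\varrho)<z_1^2$. So either all $a_i$ vanish or $pa_1^2<S$. As
$$Q_k=\sum_{i\ne k}\mu_k(\gamma_i+a_i/\mu_k)^2+2(S-pa_1^2),$$
it follows that $Q_k>0$ unless all $a_i$ and $\gamma_i$ vanish.
\end{proof}

\begin{corollary}\label{subsol}
For $c<c_*$ there is $\beta=\beta(n,c)>0$ such that, for every constant
metric $q$, the function $v_q:=e^{\beta\Phi_q(g)}-1$ satisfies
$\cL v_q\le0$ and $\cL'v_q\le0$ wherever $\Phi_q(g)\le c$.
\end{corollary}

\begin{proof}
We use the coordinates chosen above. The set of all $(\mu,\Gamma)$ with
$\sum F(\mu_i)\le c$ and $|\Gamma|=1$ is compact. By \eqref{dPhi} and Lemma
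\ref{alg}, there are $\theta,\beta_0>0$, depending on $n$ and $c$, such that
$2Q+\beta_0|\nabla\Phi_q|^2\ge\theta|\Gamma|^2$. Then \eqref{LPhi} gives
$$\cL v_q\le-\beta e^{\beta\Phi_q}
\big(\theta|\Gamma|^2+(\beta-\beta_0)|\nabla\Phi_q|^2\big).$$
The difference $\cL v_q-\cL'v_q=\partial_ag^{ab}\partial_bv_q$ is bounded in
absolute value by $C(n)\beta e^{\beta\Phi_q}|\Gamma||\nabla\Phi_q|$. It is
absorbed if $\beta$ is large.
\end{proof}

\section{Interior Estimates}\label{sec int}
The following lemma allows us to move the center $q$.

\begin{lemma}\label{center}
Let $K$ be a compact set of inner products on $\R^n$, and suppose that
$\cO:=\{q:\max_K\Phi_q<c_*\}$ is not empty. If $z\in K$ satisfies
$\Phi_q(z)=\max_K\Phi_q$ for all $q\in\cO$, then $K=\{z\}$.
\end{lemma}

\begin{proof}
Let $q_0\in\cO$ and $q_s:=(1-s)q_0+sz$. By convexity,
$\Phi_{q_s}(z)\le\Phi_{q_0}(z)$. The set of $s\in[0,1]$ with $q_s\in\cO$ is
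open. It is also closed, because on it
$\max_K\Phi_{q_s}\le\Phi_{q_0}(z)<c_*$. Hence $z\in\cO$, and
$\max_K\Phi_z=\Phi_z(z)=0$.
\end{proof}

\begin{lemma}\label{liouville}
A smooth solution to the $h$-flow on $\R^n\times(-\infty,0]$ with
$\sup\Phi(g)<c_*$ is constant.
\end{lemma}

\begin{proof}
Let $K$ be the closure of the set of values of $g$. Then $h\in\cO$. For
$q\in\cO$, Corollary \ref{subsol} shows that $w_q:=\sup v_q-v_q$ satisfies
$\cL w_q\ge0$, and $\inf w_q=0$. By \eqref{ellip}, $\cL$ is uniformly
parabolic. The weak Harnack inequality of Krylov and Safonov
\cite[Chapter VII]{Lieb} provides $p,C>0$, depending only on $n$, such that
$$R^{-n-2}\int_{-3R^2}^{-2R^2}\int_{B_R(0)}w_q^p\,dx\,dt
\le C\inf_{B_R(0)\times(-R^2,0]}w_q^p.$$
The right-hand side tends to $0$ as $R\to\infty$. Summing over finitely many
$q_1,\dots,q_m\in\cO$, we find points at which all $w_{q_j}$ are arbitrarily
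small. Thus some element of $K$ maximizes $\Phi_{q_1},\dots,\Phi_{q_m}$
simultaneously. By compactness, some $z\in K$ maximizes $\Phi_q$ for all
$q\in\cO$. Now apply Lemma \ref{center}.
\end{proof}

\begin{theorem}\label{interior}
Let $g$ be a smooth solution to the $h$-flow on $\R^n\times(0,T)$ with
$\Phi(g)\le c<c_*$. Then $|\partial^kg|\le C(n,c,k)\,t^{-k/2}$ for all
$k\in\N$.
\end{theorem}

\begin{proof}
A bound for $|\partial g|$ on a parabolic cylinder implies bounds for all
derivatives on a smaller one. Indeed, $\cL g^{ij}$ is then bounded by
\eqref{inverse}. So $g$ is H\"older continuous by the Krylov--Safonov
estimate, $\partial g$ is H\"older continuous by the $W^{2,1}_p$ estimates,
and Schauder theory applies \cite{Lieb}. By scaling, it therefore suffices
to treat $k=1$.

Suppose that there are solutions $g_i$ and points with
$\sqrt{t_i}\,|\partial g_i|(x_i,t_i)\to\infty$. Let $r_i:=\sqrt{t_i}/2$. On
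$\overline{B_{r_i}(x_i)}\times[t_i-r_i^2,t_i]$, define
$$d(x,t):=\min\Big\{r_i-|x-x_i|,\sqrt{t-t_i+r_i^2}\Big\}$$
and let $(y_i,s_i)$ maximize $d\,|\partial g_i|$. Let $d_i$ and $m_i$ be the
values of $d$ and $|\partial g_i|$ there. Then $d_im_i\to\infty$, and
$|\partial g_i|\le2m_i$ on $B_{d_i/2}(y_i)\times(s_i-d_i^2/4,s_i]$. A
subsequence of $g_i(y_i+x/m_i,s_i+t/m_i^2)$ converges locally smoothly to a
solution on $\R^n\times(-\infty,0]$ with $\Phi\le c$ and
$|\partial g|(0,0)=1$. This contradicts Lemma \ref{liouville}.
\end{proof}

\section{Existence}\label{sec exist}
\begin{proof}[Proof of Theorem \ref{thm exist}\,(i)]
\textit{Step 1: Smooth data.}
Let $g_0$ be smooth with bounded derivatives. By the standard theory of the
strictly parabolic system \eqref{hflow}, see \cite{Shi,Simon02}, there is a
smooth solution on a maximal interval $[0,T)$ which is uniformly equivalent
to $h$ and has bounded derivatives on compact subintervals. If $T<\infty$,
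one of these bounds fails as $t\nearrow T$.

The function $t\mapsto\sup\Phi(g(t))$ is continuous. Fix $c'\in(c,c_*)$. As
long as $\sup\Phi\le c'$, Corollary \ref{subsol} and the maximum principle
for bounded subsolutions show that $\sup\Phi\le c$. Hence $\Phi\le c$ on
$[0,T)$. Now \eqref{ellip} and Theorem \ref{interior} give $T=\infty$ and
the derivative estimates.

\textit{Step 2: Continuous data.}
Mollifying $g_0^{-1}$, we obtain metrics $g_{i,0}\to g_0$, locally
uniformly, which have bounded derivatives. By convexity,
$\Phi(g_{i,0})\le c$. After passing to a subsequence, the solutions $g_i$ of
Step 1 converge locally smoothly for $t>0$ to a solution $g$ with the stated
bounds. It remains to show that $g$ attains its initial values.

Fix $x_0$. Let $K$ be the compact set of all limits of sequences
$g_{i_k}(x_k,t_k)$ with $i_k\to\infty$ and $(x_k,t_k)\to(x_0,0)$. Then
$z:=g_0(x_0)\in K$ and $h\in\cO$. Let $q\in\cO$. There are $r>0$ and
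$c'<c_*$ such that $\Phi_q(g_i)\le c'$ on
$\overline{B_r(x_0)}\times[0,r]$ for all large $i$. On this cylinder,
$v_q=e^{\beta\Phi_q(g_i)}-1$ is a subsolution for $\cL$, where
$\beta=\beta(n,c')$. Given $\eta>0$, there is $L$ such that, for all large
$i$,
$$v_q\le e^{\beta\Phi_q(z)}-1+\eta+L\big(|x-x_0|^2+6nt\big)$$
on the parabolic boundary. The right-hand side is a supersolution by
\eqref{ellip}, so the inequality holds in the whole cylinder. As $\eta$ is
arbitrary, $\max_K\Phi_q=\Phi_q(z)$. Lemma \ref{center} gives $K=\{z\}$.
Hence $g(x,t)\to g_0(x_0)$ as $(x,t)\to(x_0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exist}\,(ii)]
Since $2F(\frac12)=c_*$, there is $\mu<\frac12$ with $2F(\mu)=c$. Use linear
coordinates in which $h=\diag(\mu,\mu,1,\dots,1)$. At the origin, prescribe
the $1$-jet
$$g_{ij}=\delta_{ij},\qquad\Gamma^1_{23}=\Gamma^1_{32}=1,\qquad
\Gamma^2_{13}=\Gamma^2_{31}=-1,$$
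all other Christoffel symbols being zero. By \eqref{dPhi}, this jet is
tangent to the smooth hypersurface $\{\Phi=c\}$. So it is the jet of a
smooth metric $g_1$, defined near the origin, with $\Phi(g_1)\equiv c$. Let
$g_0^{-1}:=\eta g_1^{-1}+(1-\eta)h^{-1}$, where $\eta$ is a cut-off function
equal to $1$ near the origin. By convexity, $\Phi(g_0)\le c$. From
\eqref{LPhi} and \eqref{M} we obtain
$$\partial_t\Phi(0,0)=\cL\Phi(0,0)=-2Q=4-8\mu>0.\qedhere$$
\end{proof}

\section{Integral Estimates and Convergence}\label{sec conv}
\begin{proof}[Proof of Theorem \ref{thm conv}]
By Theorem \ref{interior}, the coefficients of $\cL'$ have bounded
derivatives for $t\ge s>0$. Let $Z(x,t;y,s)$ be the fundamental solution of
$\cL'$. By \eqref{ellip} and Aronson's theorem \cite{Aron}, there is
$C=C(n)$ such that
$$C^{-1}e^{-\frac{C|x-y|^2}{t-s}}\le(t-s)^{n/2}Z(x,t;y,s)
\le Ce^{-\frac{|x-y|^2}{C(t-s)}}.$$
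The bounded function $v_h$ satisfies $\cL'v_h\le0$, and hence
$$v_h(x,t)\le\int Z(x,t;y,s)\,v_h(y,s)\,dy.$$
We insert the upper bound for $Z$ and let $s\searrow0$, using dominated
convergence. As $v_h$ is comparable to $|g-h|^2$, this proves \eqref{gauss}.

Decomposing $\R^n$ into cubes of side $\sqrt t$, we see that the right-hand
side of \eqref{gauss} is at most
$C\sup_yt^{-n/2}\int_{B_{\sqrt t}(y)}|g_0-h|$. Thus \eqref{mean} implies
that $g(t)\to h$ uniformly. The statement about derivatives follows from
Theorem \ref{interior} and the inequality
$\sup|\partial^ku|^2\le C\sup|u|\cdot\sup|\partial^{2k}u|$.

Now suppose that $g_0\ge h$. By \eqref{inverse}, $g^{ij}\omega_i\omega_j$ is
a subsolution for $\cL$ for each constant covector $\omega$. So $g(t)\ge h$
for all $t$, and $w:=n-\sum_ig^{ii}$ is comparable to $|g-h|$. Moreover,
\eqref{inverse} gives $\cL w\ge C^{-1}|\partial g|^2$. Therefore
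$$\cL'\big(1-e^{-\beta w}\big)=\beta e^{-\beta w}
\big(\cL w+\beta|\nabla w|^2-\partial_ag^{ab}\partial_bw\big)\ge0$$
for large $\beta$. The lower bound for $Z$ now yields
$$|g-h|(x,t)\ge C^{-1}t^{-n/2}\int_{B_{\sqrt t}(x)}|g_0-h|.$$
Hence uniform convergence implies \eqref{mean}.
\end{proof}

\section{Finite Time Singularities}\label{sec sing}
Let $g_0$ be smooth and equal to $h$ outside a compact set. Suppose that
$g_0$ is not singular. From now on, $g(t)$ denotes its Ricci flow
\eqref{RF}, restricted to $0\le t\le\frac12$. By uniqueness \cite{ChenZhu},
isometries of $g_0$ are isometries of $g(t)$.

We write $\E_{x,t}f$ for the value at $(x,t)$ of the solution to
$\partial_tu=\Delta_{g(t)}u$ with $u(\cdot,0)=f$. It is the integral of $f$
against a probability measure, the conjugate heat kernel measure, which
satisfies Gaussian upper bounds \cite{CTY}. So for continuous $f$ of
polynomial growth, $\E_{x,t}f$ is defined and continuous in $(x,t)$. If
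$f\to\infty$ at infinity, then so does $x\mapsto\E_{x,t}f$. The Poincar\'e
inequality of Hein and Naber \cite{HN} states that
\begin{equation}\label{poincare}
\Var_{x,t}f:=\E_{x,t}f^2-(\E_{x,t}f)^2\le2t\,\E_{x,t}|\nabla f|_{g_0}^2.
\end{equation}
It is proved there for $f\in C_c^\infty$, on complete flows of bounded
geometry. By approximation, it holds for locally Lipschitz $f$ such that $f$
and $|\nabla f|$ grow at most polynomially.

\begin{lemma}\label{orbit}
Suppose that $g_0$ is invariant under $O(k)$, $k\ge3$, acting on the first
factor of $\R^k\times\R^{n-k}$. Let $\psi$ be the function which assigns to
a point the $g_0$-radius of its orbit, a round sphere. Then
\begin{align}
\E_{x,t}\psi^2&\ge2(k-2)t\qquad\text{for all }x,\label{lower}\\
\E_{0,t}\psi^2&\le2t\big(k-1+\E_{0,t}|\nabla\psi|^2\big).\label{upper}
\end{align}
\end{lemma}

\begin{proof}
Let $X_{ab}=x^a\partial_b-x^b\partial_a$, $1\le a<b\le k$, and let $\psi_t$
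be the radius of the orbits with respect to $g(t)$. Then
$\sum|X_{ab}|_{g(t)}^2=(k-1)\psi_t^2$. A time-independent Killing field $X$
satisfies
$$(\partial_t-\Delta_{g(t)})|X|^2=-2|\nabla X|^2,$$
since the Ricci terms cancel. We estimate $|\nabla X_{ab}|$ from below by
the norm of its covariant derivative within the orbit. On a round $S^{k-1}$
of any radius, Bochner's formula gives
$\sum|\nabla X_{ab}|^2=\sum\Ric(X_{ab},X_{ab})=(k-1)(k-2)$. Hence the smooth
function $\psi_t^2$ satisfies
$$(\partial_t-\Delta_{g(t)})\psi_t^2\le-2(k-2).$$
It grows at most quadratically, so the maximum principle yields
$0\le\psi_t^2(x)\le\E_{x,t}\psi^2-2(k-2)t$. This is \eqref{lower}.

Let $\omega\in S^{k-1}$ be the direction of the first component of $x$. The
functions $f_a:=\psi\omega^a$ are odd under $-\mathrm{id}\in O(k)$, so
$\E_{0,t}f_a=0$. The metric $g_0$ is a warped product with fibre $S^{k-1}$
and warping function $\psi$. Thus $\sum f_a^2=\psi^2$ and
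$\sum|\nabla f_a|^2=k-1+|\nabla\psi|^2$, and \eqref{upper} follows from
\eqref{poincare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sing}]
\textit{Step 1: The initial metric.}
For $n\ge4$, choose $b>\sqrt n+1$ and $0<a<\sqrt{n-2}-1$ with
$(b/a)^2<1+\epsilon$, and put $L:=0$. For $n=3$, put $b:=3$, $a:=\frac12$
and $L:=3$. Consider the piecewise linear function on $[0,\infty)$ which
rises with slope $1$ from $0$ to the value $b$, falls with slope $-1$ to the
value $a$, is constant on an interval of length $2L$, and then rises with
slope $1$. Let $s_1:=b$ and $s_2:=2b-a+L$. Let $\psi$ be obtained by
mollifying the corners at a small scale, so that $|\psi'|\le1$, and let
$$g_0:=ds^2+\psi(s)^2g_{S^{n-1}}.$$

In a radial coordinate $r$ with $dr/r=ds/\psi$, we have $g_0=e^{2w}h$ with
$e^w=\psi/r$ and $dw/ds=(\psi'-1)/\psi\le0$. The total decrease of $w$ is
$D=\int(1-\psi')/\psi\,ds$. It is as close as we wish to
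$2\log(b/a)+2L/a$, so we may assume that $e^D<1+\epsilon$. Multiplying $r$
by a constant, we arrange that $e^{-D}h\le g_0\le e^Dh$, with $g_0=e^{-D}h$
for large $r$. Finally, we pull back by $x\mapsto e^{\sigma(\log|x|)}x$,
where $\sigma$ increases slowly from $0$ to $D/2$ in the region where
$g_0=e^{-D}h$. The eigenvalues there become $e^{2\sigma-D}$ and
$e^{2\sigma-D}(1+\sigma')^2$. In the new coordinates, $g_0$ is
$\epsilon$-close to $h$ and equal to $h$ outside a compact set.

\textit{Step 2: The metric is singular.}
Suppose not. The function $s$ is $1$-Lipschitz, so $\Var_{x,t}s\le1$ for
$t\le\frac12$. If $\E_{0,t}s=s_1$ for some $t\le\frac12$, then
$\psi(s_1)\le\psi+|s-s_1|$ and \eqref{upper} give
$$\psi(s_1)\le(\E_{0,t}\psi^2)^{1/2}+(\Var_{0,t}s)^{1/2}\le\sqrt n+1.$$
This is false if the mollification is fine enough. Since $\E_{0,0}s=0$, it
follows that $\E_{0,1/2}s<s_1<s_2$. By continuity, there is a point $x$ with
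$\E_{x,1/2}s=s_2$. We abbreviate $\E=\E_{x,1/2}$.

For $n\ge4$, the inequality $\psi\le\psi(s_2)+|s-s_2|$ gives
$$(\E\psi^2)^{1/2}\le\psi(s_2)+1<\sqrt{n-2},$$
which contradicts \eqref{lower}. For $n=3$, let $f:=(|s-s_2|-3)_+$. We have
$f\le\frac1{12}(s-s_2)^2$, and the set $\{|s-s_2|\ge3\}$ has measure at most
$\frac19$. By \eqref{poincare},
$\E f^2\le\frac1{144}+\frac19<(0.35)^2$. For a fine mollification,
$\psi\le0.6+f$. Thus $\E\psi^2<1$, again contradicting \eqref{lower}.
\end{proof}

\section{Arbitrary Symmetric Norms}\label{sec norms}
A general norm requires perturbations with many different eigenvalues. We
replace the round neck by an ellipsoidal one.

\begin{lemma}\label{ellipsoid}
Let $\R^n=\R^{k_0}\times\dots\times\R^{k_J}$ with $k_j\ge3$, and let
$b_j>0$ satisfy
$$\sum_jk_jb_j^2=900,\qquad\sigma:=\sum_jb_j\le\frac1{100}.$$
Then there is $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ such that
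$g_0=\sum_j(1+b_j\chi)|dx_j|^2$ is singular. Here $x_j\in\R^{k_j}$ are the
components of $x$.
\end{lemma}

\begin{proof}
Define
$$\Lambda:=\sum_jk_jb_j\ge\frac{900}\sigma,\qquad
W:=\sum_jb_j|x_j|^2,\qquad N:=\sum_jb_j^2|x_j|^2.$$
Let $\chi:=\zeta(W)$, where $\zeta:\R\to[0,1]$ is smooth, $\zeta=1$ on
$(-\infty,\Lambda-540]$, $\zeta=0$ on $[\Lambda-360,\infty)$, and
$|\zeta'|\le\frac1{150}$. The orbits of $O(k_j)$ have radius
$\psi_j=(1+b_j\chi)^{1/2}|x_j|$, so that
$$\sum_jb_j\psi_j^2=W+\chi N.$$
Since $g_0\ge h$ and $b_j|x_j|\le\sqrt N$, we have
$$|\nabla W|^2\le4N,\qquad|\nabla N|^2\le4\sigma^2N,\qquad
|\nabla\psi_j|\le1+N/150.$$

Suppose that $g_0$ is not singular. For any $x$ and $t\le\frac12$, write
$\E=\E_{x,t}$ and $D:=\E N$. By \eqref{poincare}, $\Var W\le4D$ and
$\Var N\le4\sigma^2D$. Let $\Omega:=\{|W-\E W|\ge180\}$. Chebyshev's
inequality shows that
\begin{equation}\label{tail}
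\E(N\mathbf 1_\Omega)\le D\cdot\frac{4D}{180^2}+2\sigma\sqrt D\le103
\qquad\text{if }D\le910.
\end{equation}

\textit{Step 1: We have $\E_{0,1/2}W<\Lambda-720$.}
Otherwise there is $t\le\frac12$ with $\E W=\Lambda-720$, where
$\E=\E_{0,t}$. The coordinate functions are $1$-Lipschitz, and by symmetry
they have mean zero. So \eqref{poincare} gives $\E|x_j|^2\le k_j$, and
$$0\le900-D=\sum_jb_j^2\big(k_j-\E|x_j|^2\big)\le\sigma(\Lambda-\E W)\le8.$$
As $\chi=1$ outside $\Omega$, \eqref{tail} yields
$$\E(W+\chi N)\ge\Lambda-720+892-103=\Lambda+69.$$
On the other hand, $(\E N^2)^{1/2}\le D+2\sigma\sqrt D\le901$, and so
$\E|\nabla\psi_j|^2\le50$. By \eqref{upper},
$$\E(W+\chi N)\le\sum_jb_j(k_j+49)\le\Lambda+1,$$
a contradiction.

\textit{Step 2.}
By Step 1 and continuity, there is $x$ with $\E W=\Lambda-180$, where now
$\E=\E_{x,1/2}$. By \eqref{lower}, $e_j:=\E\psi_j^2-(k_j-2)\ge0$. Moreover,
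\begin{equation}\label{excess}
\sum_jb_je_j=\E(\chi N)-180+2\sigma.
\end{equation}
In particular, $\sum b_je_j\le D$. Hence
$$D\le\sum_jb_j^2\,\E\psi_j^2\le900+\sigma\sum_jb_je_j\le900+D/100,$$
and so $D\le910$. This time $\chi=0$ outside $\Omega$. By \eqref{tail}, the
right-hand side of \eqref{excess} is at most $103-180+2\sigma<0$, whereas
the left-hand side is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm norms}]
(i) The vector $\ell=\log\lambda(g_0)$ has Euclidean length
$|\ell|\le\frac34$. Therefore
$$\Phi(g_0)=\sum_i\big(e^{-\ell_i}-1+\ell_i\big)\le e^{|\ell|}-1-|\ell|
<0.37<c_*.$$

(ii) Recall that a symmetric norm is monotone in the absolute values of the
coordinates. Choose $v\in\R^n$ with $v_1\ge\dots\ge v_n>0$, $|v|=1$ and
$\|v\|\le2\kappa$. Let $m:=2^{25}$.

Suppose first that $n<m$. Theorem \ref{thm sing} gives a singular metric
with $|\log\lambda_i|\le C_1$ for an absolute constant $C_1$. As
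$v_1\ge n^{-1/2}$,
$$\|\log\lambda(g_0)\|\le C_1n\,\|(1,0,\dots,0)\|\le C_1n\,\|v\|/v_1
\le2C_1m^{3/2}\kappa.$$

Now let $n\ge m$, and choose $J\ge0$ with
$(2^{J+1}-1)m\le n<(2^{J+2}-1)m$. Divide the indices $1,\dots,n$ into
consecutive blocks of sizes $k_j:=2^jm$ for $0\le j<J$ and
$k_J:=n-(2^J-1)m\ge2^Jm$. Since the $v_i$ decrease,
$$\sum_{j=0}^Jk_jv_{2^j}^2\ge m\sum_{i<2^{J+1}}v_i^2
\ge\frac{m(2^{J+1}-1)}n\ge\frac13.$$
So there is $0<\tau\le52$ such that the numbers $b_j:=\tau v_{2^j}$ satisfy
$\sum k_jb_j^2=900$. By the Cauchy--Schwarz inequality,
$$\sum_jb_j\le30\Big(\sum_j\frac1{k_j}\Big)^{1/2}\le30\cdot2^{-12}
<\frac1{100}.$$
Let $g_0$ be the singular metric of Lemma \ref{ellipsoid}. An index $i$ in
block $j$ satisfies $i\le2^{j+2}m$. Hence the corresponding eigenvalue
satisfies
$$0\le\log\lambda_i\le b_j\le\tau v_{\lceil i/(4m)\rceil}.$$
The vector $(v_{\lceil i/(4m)\rceil})_{1\le i\le n}$ is a sum of at most
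$4m$ vectors, each obtained from $v$ by permuting its entries and replacing
some of them by zero. We conclude that
$\|\log\lambda(g_0)\|\le4m\tau\|v\|\le416\,m\kappa$.
\end{proof}

\end{document}
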